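\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\II}{\mathbb{I}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
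\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ru}{R_u}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title[Galois groups from a single prolongation]{Calculating Galois groups of
linear differential equations with a parameter from a single prolongation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12H05, 12H20, 13N10, 20G05, 34M15}
\keywords{Parameterized differential Galois groups, prolongations, order bounds,
algorithms}

\begin{abstract}
With applications to hypertranscendence in view, Minchenko and Ovchinnikov showed
that the parameterized differential Galois group of a third order linear
differential equation with rational coefficients and one parameter can be
calculated. Their proof examines the possible groups case by case. We give a short
algebraic proof that needs no classification and applies to equations of every
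order. It shows that the parameterized group is determined by the usual Galois
group of one explicitly specified prolongation of the equation.
\end{abstract}

\maketitle

\section{Introduction}

To decide whether a solution of a linear differential equation is
hypertranscendental as a function of a parameter, one needs to know the algebraic
relations among its derivatives with respect to that parameter. Such relations are
governed by the parameterized differential Galois group \cite{CS}. Inhomogeneous
versions of Bessel's equation \cite{HMO} lead to the problem of calculating this
group in order three. Minchenko and Ovchinnikov \cite{MO} solved it: their
algorithm takes a system of size three over $\kk(x)$, where $\kk$ is a
differentially closed field with one derivation, and returns finitely many
differential equations defining the group in some basis.

We give a simpler proof of their theorem, in which the size $n$ of the system is
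arbitrary. We bound the order of the equations that define the group $G$ in terms
of $n$ and the degree of the coefficients. One application of Hrushovski's
algorithm for equations without parameters \cite{Hr,Feng} then yields $G$. The
bound comes from the linear differential equations of the Lie algebra of $G$. If a
new equation appears in a very high order, it can be divided repeatedly by the
parametric derivation, and every division produces one more simple submodule of a
certain $G$-module. There cannot be many such submodules, because differentiating
the system with respect to the parameter creates no new singular points.

Earlier algorithms treat equations of order two \cite{Dr,Ar}, groups of
differential type zero \cite{MOSu}, and reductive groups \cite{MOSr}. The proof in
\cite{MO} combines these with the parameterized density theorem, Cassidy's
classification of semisimple groups, the differential representations of $\SL_2$,
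and results of \cite{HMO}. None of these results is used here. We know of no other
proof in order three and of no previous algorithm for all orders. We do borrow
ideas. Computing the Galois groups of prolongations is the method of \cite{MOSu},
bounds on orders of derivatives are the main tool of \cite{MOSr}, and the
distinction between constant and non-constant simple modules is central to
\cite{HMO,MO}. Measuring a unipotent radical by extension classes is familiar from
\cite{BS,Be}. Lemma~\ref{lem:eigen} adapts the Weyl algebra computation behind
Kashiwara's equivalence \cite[\S1.6]{HTT}, and Lemma~\ref{lem:trace} is classical
(cf.~\cite{Bass}).

Section~\ref{sec:basic} fixes the notation and states the results that we quote.
Section~\ref{sec:alg} contains the theorem and its proof.

\section{Basic definitions and facts}\label{sec:basic}

Throughout, $(\kk,\delta)$ is a differentially closed field of characteristic zero.
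Both $\kk$ and its field of constants $C$ are algebraically closed. For
$\lambda\in\kk$, we write $\lambda'=\delta(\lambda)$.

\subsection{Differential algebraic geometry}

A subset of $\GL_n(\kk)$ is \emph{Kolchin closed} if it is the zero set of some
differential polynomials in the matrix entries. We write $\II(G)$ for the ideal of
all differential polynomials that vanish on a set $G$.

Let $F$ be the space of homogeneous linear differential polynomials over $\kk$ in
the entries of an $n\times n$ matrix $Z$. It is a left module over the ring of
operators $\cD=\kk[\delta]$. Let $F_s$ consist of the elements of order at most
$s$, with $F_{-1}=0$. Then $\dim F_0=n^2$, and $\delta$ induces $\kk$-linear
isomorphisms $F_s/F_{s-1}\to F_{s+1}/F_s$ for $s\ge0$. By induction on $s$,
\begin{equation}\label{eq:divide}
F_s=F_0+a\,\delta(F_{s-1})\qquad\text{for every }a\in\kk^\times.
\end{equation}

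\begin{definition}
For a $\cD$-submodule $I\subset F$, put $I_s=I\cap F_s$. Its \emph{spaces of leading
coefficients} are
\[
\lc_s(I)=\{e\in F_0\mid \delta^se\in I+F_{s-1}\},\qquad s\ge0.
\]
They form an ascending chain of subspaces of $F_0$.
\end{definition}

\subsection{Differential algebraic groups}

A \emph{linear differential algebraic group} is a Kolchin closed subgroup
$G\subset\GL_n(\kk)$. The truncated Taylor expansion
\[
\nabla_s(g)=\sum_{i=0}^s\frac{\delta^i(g)}{i!}\,\eps^i
\]
is a ring homomorphism $\Mat_n(\kk)\to\Mat_n(\kk[\eps]/\eps^{s+1})$. We regard the
target as a subalgebra of $\Mat_{n(s+1)}(\kk)$, and use the same notation over any
$\delta$-ring containing $\kk$.

\begin{definition}
Let $G_s$ be the Zariski closure of $\nabla_s(G)$ in $\GL_{n(s+1)}(\kk)$, and let
$\fg_s=\Lie G_s$.
\end{definition}

The ideal of the algebraic group $G_s$ consists of the elements of $\II(G)$ of order
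at most $s$, read as ordinary polynomials. For $r\le s$, truncation $G_s\to G_r$ has
dense image, so it is surjective. Its kernel is unipotent.

We use the following textbook facts about linear algebraic groups $H$ in
characteristic zero \cite{Ho}. Surjective homomorphisms are surjective on Lie
algebras, and unipotent groups are connected. The unipotent radical $\Ru(H)$ has a
complement in $H$ (the Levi decomposition). The \emph{socle} $\soc W$ of an
$H$-module $W$, that is, the sum of its simple submodules, is the space of vectors
fixed by $\Ru(H)$.

\subsection{Differential modules and their Galois groups}\label{sec:galois}

Let $K=\kk(x)$, with $\partial=\partial/\partial x$ and $\delta(x)=0$. A
\emph{$\partial$-module} is a $K[\partial]$-module of finite dimension over $K$. In a
basis, it is given by a system
\begin{equation}\label{eq:system}
\partial Y=AY,\qquad A=P/q,\qquad P\in\Mat_n(\kk[x]),\quad 0\ne q\in\kk[x].
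\end{equation}
Let $d$ bound the degrees of $q$ and of the entries of $P$. Translating $x$ by an
integer, we assume $q(0)\ne0$, so that $\cO=\kk[x,1/q]$ lies in $\kk[[x]]$.

Let $Y\in\GL_n(\kk[[x]])$ be the solution with $Y(0)=1$, and let $\delta$ act on
$\kk((x))$ coefficientwise. The entries of $Y,\delta Y,\delta^2Y,\dots$ generate a
field over $K$ whose $\partial$-constants are $\kk$. A $K$-automorphism of this field
that commutes with $\partial$ and $\delta$ sends $Y$ to $Yg$ for some
$g\in\GL_n(\kk)$. These matrices $g$ form the \emph{parameterized differential Galois
group}, denoted by $G$ from now on. The \emph{usual Galois group} with respect to
$Y$ is defined in the same way from the $\partial$-automorphisms of $K(Y)$.

\begin{proposition}[{\cite[Theorem~3.5 and Proposition~3.6]{CS}}]
The parameterized differential Galois group is a linear differential algebraic
group. Its Zariski closure is the usual Galois group.
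\end{proposition}

The $s$-th \emph{prolongation} of \eqref{eq:system} is the system with matrix
$\nabla_s(A)$. Its coefficients lie in $\cO$ for every $s$, since
$\delta(\cO)\subset\cO$. Its solution $\nabla_s(Y)$ equals $1$ at $x=0$, generates the
same $\{\partial,\delta\}$-field as $Y$, and is sent to $\nabla_s(Y)\nabla_s(g)$ by
$g\in G$. Therefore \emph{$G_s$ is the usual Galois group of the $s$-th prolongation
with respect to $\nabla_s(Y)$}.

\begin{theorem}[{\cite[Theorem~2.33]{vdPS}}]\label{thm:tannaka}
Let $\{\cM\}^\otimes$ be the full category of $\partial$-modules obtained from $\cM$ by
direct sums, tensor products, duals, and subquotients. Taking solution spaces is a
$\kk$-linear tensor equivalence from $\{\cM\}^\otimes$ to the category of
finite-dimensional representations of the usual Galois group of $\cM$.
\end{theorem}

\begin{theorem}[{\cite{Hr}, \cite[Algorithm~4.1]{Feng}}]\label{thm:hr}
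There is an algorithm that, given a linear differential system over $K$, returns
equations for its usual Galois group with respect to some fundamental matrix.
\end{theorem}

Theorem~\ref{thm:hr}, which is also used in \cite{MO}, presupposes that one can
compute with the coefficients. Our algorithmic statements follow the same
convention: the input is given over a computable algebraically closed
$\delta$-subfield of $\kk$, and all computations take place over that subfield.

\section{The algorithm}\label{sec:alg}

Define integers
\[
m=n^4(d+3),\qquad b_0=0,\qquad b_{i+1}=m^{n(b_i+1)+1},\qquad b=b_{n^2}.
\]

\begin{theorem}\label{thm:main}
The parameterized differential Galois group of \eqref{eq:system} is
\begin{equation}\label{eq:main}
G=\{g\in\GL_n(\kk)\mid\nabla_b(g)\in G_b\}.
\end{equation}
There is an algorithm that, given $A$, returns finitely many differential
polynomials whose zero set in $\GL_n(\kk)$ is $G$.
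\end{theorem}

For $n=3$, the second assertion is the main result of \cite{MO}. The proof compares
two estimates for the numbers
\[
\nu(r,s)=\dim\soc(\fg_s^*/\fg_r^*),\qquad 0\le r\le s.
\]
Here $\fg_r^*\subset\fg_s^*$ is dual to truncation, and $G$ acts through the coadjoint
action of $G_s$. By density, $G$ and $G_s$ have the same invariant subspaces. The
steps are as follows.
\begin{enumerate}
\item Section~\ref{sec:prep} reduces \eqref{eq:main} to a statement about linear
differential polynomials.
\item Section~\ref{sec:upper} bounds $\nu(r,s)$ independently of $s$.
\item Section~\ref{sec:lower} shows that $\nu(r,s)$ is large if the first new
equation beyond order $r$ has large order.
\item Section~\ref{sec:end} combines the estimates and computes $G$.
\end{enumerate}

\subsection{Preparation}\label{sec:prep}

Identify $F_s$ with the dual of $\Mat_n(\kk[\eps]/\eps^{s+1})$ by the rule
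$\langle f,\nabla_s(Z)\rangle=f(Z)$. The coadjoint action of $\nabla_s(g)$ becomes
$(gf)(Z)=f(g^{-1}Zg)$. This action of $G$ on $F$ is $\kk$-linear and commutes with
$\delta$.

Let $I=I(G)\subset F$ be the set of linear parts of the differential polynomials
$p(1+Z)$, $p\in\II(G)$. Taking the linear part commutes with $\delta$, so $I$ is a
$\cD$-submodule. The linear parts of those $p$ that have order at most $s$ form the
annihilator $\fg_s^\perp\subset F_s$. For $t\ge s$, surjectivity of $\fg_t\to\fg_s$
gives $\fg_t^\perp\cap F_s=\fg_s^\perp$. Hence $I$ is $G$-stable, and
\begin{equation}\label{eq:dual}
I_s=\fg_s^\perp,\qquad F_s/I_s=\fg_s^*.
\end{equation}

\begin{lemma}\label{lem:linear}
If $I=\cD I_r$, then $G=\nabla_r^{-1}(G_r)$.
\end{lemma}

\begin{proof}
The linear differential algebraic group $H=\nabla_r^{-1}(G_r)$ contains $G$, and
$H_r=G_r$. Thus $\cD I_r\subset I(H)\subset I$, so $I(H)=I$. By \eqref{eq:dual}, the
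groups $G_s\subset H_s$ have the same dimension, hence the same identity component.
The kernel of $H_s\to H_0=G_0$ is unipotent, hence connected, hence contained in
$G_s$. Since $G_s$ maps onto $G_0$, we get $H_s=G_s$ for all $s$. This means that
$\II(H)=\II(G)$.
\end{proof}

\begin{lemma}\label{lem:lc}
Let $J=\cD I_r$ and $M=F/J$, and let $M_s$ be the image of $F_s$ in $M$.
\begin{enumerate}
\item If $v\in M$ and $\delta v\in M_r$, then $v\in M_r$.
\item If $J\ne I$ and $t$ is the least order of an element of $I\setminus J$, then
$t>r$ and $\lc_t(I)\ne\lc_r(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_l$ be a basis of $I_r$ modulo $I_{r-1}$. Since
$\delta I_{r-1}\subset I_r$, the module $J$ is spanned over $\kk$ by $I_{r-1}$ and the
$\delta^jf_i$, $j\ge0$. For each $j$, the elements $\delta^jf_1,\dots,\delta^jf_l$ are
linearly independent in $F_{r+j}/F_{r+j-1}$. Therefore
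\[
\lc_s(J)=\lc_r(I)\qquad\text{for all }s\ge r.
\]
As $M_s/M_{s-1}\cong F_0/\lc_s(J)$, the map
$\delta\colon M_s/M_{s-1}\to M_{s+1}/M_s$ is injective for $s\ge r$. This gives~(1).
In~(2), $t>r$ because $I_r\subset J$. If $\lc_t(I)=\lc_r(I)=\lc_t(J)$, we could lower
the order of an element of $I_t\setminus J$ by subtracting an element of $J$,
contrary to the choice of~$t$.
\end{proof}

\subsection{The unipotent radicals of the prolongations}\label{sec:upper}

Fix $s$, and let $\fu=\Lie\Ru(G_s)$. The next lemma is the only step in the proof of
\eqref{eq:main} that uses the fact that $G$ is a Galois group over $\kk(x)$.

\begin{lemma}\label{lem:generators}
We have $\dim\fu/[\fu,\fu]\le m$.
\end{lemma}

\begin{proof}
The $G_s$-module $\fu/[\fu,\fu]$ is semisimple, since $\Ru(G_s)$ acts trivially on it.
It is a subquotient of $\Mat_n(\kk[\eps]/\eps^{s+1})$. Filtering by powers of $\eps$, we
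see that each of its simple summands $W$ is a composition factor of $\Mat_n(\kk)$, on
which $G_s$ acts by conjugation through $G_0$. The dimensions of these factors add up
to $n^2$. So it suffices to bound the multiplicity of each $W$ by $n^2(d+3)$.

\emph{From multiplicities to extensions.} Write $G_s=\Ru(G_s)\rtimes R$. An
equivariant linear map $\varphi\colon\fu/[\fu,\fu]\to W$ gives the cocycle
$uy\mapsto\varphi(\log u)$, where $u\in\Ru(G_s)$ and $y\in R$. Coboundaries vanish on
$\Ru(G_s)$, so this cocycle is a coboundary only if $\varphi=0$. Thus the multiplicity
of $W$ is at most the dimension of $H^1(G_s,W)=\Ext^1_{G_s}(\kk,W)$.

\emph{From extensions to a cokernel.} By a \emph{lattice} in a $\partial$-module $\cM$
we mean a finitely generated $\partial$-stable $\cO$-submodule that spans $\cM$ over $K$.
There is at most one. Indeed, for lattices $\Lambda$ and $\Lambda'$, the annihilator
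of $(\Lambda+\Lambda')/\Lambda$ is a nonzero $\partial$-stable ideal of $\cO$, so it
contains $1$. If $\cM$ has a lattice $\Lambda$, put
$h(\cM)=\dim_\kk\Lambda/\partial\Lambda$.

The $s$-th prolongation has a lattice, as its coefficients lie in $\cO$. Lattices pass
to sums, tensor products, and duals, to submodules by intersection, and to quotients
by projection. So every $\partial$-module that corresponds to a $G_s$-module under
Theorem~\ref{thm:tannaka} has a lattice, and exact sequences of such modules give
exact sequences of lattices.

Let $\cW$ correspond to $W$. Theorem~\ref{thm:tannaka} embeds $\Ext^1_{G_s}(\kk,W)$
linearly into $\Ext^1_{K[\partial]}(K,\cW)=\cW/\partial\cW$. Here the class of
$0\to\cW\to\cM\to K\to0$ is that of $\partial v$, for any lift $v\in\cM$ of $1$. If the
extension comes from $G_s$, we can take $v$ in the lattice of $\cM$, and then
$\partial v$ is in the lattice of $\cW$. Hence $\dim\Ext^1_{G_s}(\kk,W)\le h(\cW)$.

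\emph{Counting.} The $G_s$-module $\Mat_n(\kk)$ corresponds to $\cE=\Mat_n(K)$, with
$\partial$ acting by $X\mapsto\partial X/\partial x-[A,X]$. Its lattice
$\Lambda=\Mat_n(\cO)$ is the increasing union of the spaces
\[
\Lambda_j=\{Q/q^j\mid Q\in\Mat_n(\kk[x]),\ \deg Q\le j(d+1)\}.
\]
We have $\partial\Lambda_j\subset\Lambda_{j+1}$ and
$\dim\Lambda_{j+1}-\dim\Lambda_j=n^2(d+1)$. On any $\partial$-module $\cM$, the kernel of
$\partial$ has $\kk$-dimension at most $\dim_K\cM$. So
$\dim\Lambda_{j+1}/\partial\Lambda_j\le n^2(d+2)$ for all $j$, and therefore
$h(\cE)\le n^2(d+2)$. Finally, $\cW$ is a quotient of a submodule $\cE_1\subset\cE$.
The snake lemma, applied to $\partial$ on the lattices, gives
\[
h(\cW)\le h(\cE_1)\le h(\cE)+\dim_K(\cE/\cE_1)\le n^2(d+3).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:upper}
Let $r\le s$ and $c=n(r+1)$. Then $\nu(r,s)\le m+m^2+\dots+m^c$.
\end{proposition}

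\begin{proof}
The module $\fg_s^*/\fg_r^*$ is dual to $\fn=\Ker(\fg_s\to\fg_r)$, which is contained
in $\fu$. Its socle is the space of $\Ru(G_s)$-fixed vectors, so
$\nu(r,s)=\dim\fn/[\fu,\fn]$. Put $\fu^1=\fu$ and $\fu^{j+1}=[\fu,\fu^j]$. In a suitable
basis, the image of $\fu$ in $\fg_r$ consists of strictly upper triangular $c\times c$
matrices. Hence $\fu^c\subset\fn$ and $\fu^{c+1}\subset[\fu,\fn]$, so that
$\nu(r,s)\le\dim\fu/\fu^{c+1}$. The iterated bracket maps $(\fu/\fu^2)^{\otimes j}$ onto
$\fu^j/\fu^{j+1}$, so $\dim\fu^j/\fu^{j+1}\le m^j$ by Lemma~\ref{lem:generators}.
\end{proof}

\subsection{Equations of large order}\label{sec:lower}

Fix $r$, and let $J$, $M$, and $M_s$ be as in Lemma~\ref{lem:lc}. The group $G$ acts on
$M$, commutes with $\delta$, and preserves each $M_s$.

\begin{lemma}\label{lem:eigen}
Suppose that $gv=\lambda v$, where $g\in G$, $v\in M$, and $\lambda\in\kk\setminus C$.
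Then $v\in M_{n^2-1}$.
\end{lemma}

\begin{proof}
Put $\theta=(1/\lambda')\delta$. For $\mu\in\kk$, we have $[g-\mu,\theta]=\mu'/\lambda'$ as
operators on $M$, and hence
\begin{equation}\label{eq:weyl}
(g-\mu)^j\theta=\theta(g-\mu)^j+j\,\frac{\mu'}{\lambda'}\,(g-\mu)^{j-1},\qquad j\ge1.
\end{equation}
So $\theta$ preserves every generalized eigenspace of $g$. Both $M$ and $M_0$ are direct
sums of their generalized eigenspaces, and $M=M_0+\theta M$ by \eqref{eq:divide}. We
can therefore write $v=e+\theta w$, where $e\in M_0$ and both $e$ and $w$ lie in the
generalized eigenspace of $\lambda$. On that space, define the additive map
\[
\pi=\sum_{j\ge0}\frac{(-1)^j}{j!}\,\theta^j(g-\lambda)^j;
\]
the sum is finite on each vector. By \eqref{eq:weyl} with $\mu=\lambda$, the sum for
$\pi\theta$ telescopes to zero. Since $(g-\lambda)v=0$, we obtain $v=\pi v=\pi e$. Now
$(g-\lambda)^{n^2}e=0$, because $\dim M_0\le n^2$, and $\theta^jM_0\subset M_j$. Thus
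$\pi e\in M_{n^2-1}$.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $U$ be a finite-dimensional $\kk$-vector space and $\Gamma\subset\GL(U)$ an
irreducible group with all traces in $C$. Then $U$ has a basis in which the matrices
of all elements of $\Gamma$ have entries in $C$.
\end{lemma}

\begin{proof}
By Burnside's theorem, $\End U$ has a basis consisting of elements $g_i\in\Gamma$. The
coordinates of $g\in\Gamma$ in this basis solve the linear system with invertible
matrix $(\tr g_ig_j)$ and right-hand side $(\tr gg_j)$, so they lie in $C$. Thus
$R=\sum Cg_i$ is a $C$-algebra containing $\Gamma$, with $R\otimes_C\kk=\End U$. It
follows that $R$ is simple, so $R\cong\Mat_l(C)$ for some $l$. Then $U$ is a simple
$\Mat_l(\kk)$-module, hence isomorphic to $\kk^l$.
\end{proof}

\begin{proposition}\label{prop:lower}
Suppose that $J\ne I$ and that the least order $t$ of an element of $I\setminus J$ is
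at least $n^2$. Then $\nu(r,s)>\nu(r,s-1)$ whenever $r<s<t$. In particular,
$\nu(r,t-1)\ge t-1-r$.
\end{proposition}

\begin{proof}
The image of $I_t$ in $M$ is a nonzero $G$-submodule of $M_t$. It meets $M_{t-1}$ in
zero, because $I_{t-1}\subset J\subset I$. Let $U$ be a simple submodule of this image.
By Lemma~\ref{lem:eigen}, all eigenvalues of elements of $G$ on $U$ lie in $C$. By
Lemma~\ref{lem:trace}, $U$ has a basis, written as a row $u_t$, such that
$gu_t=u_t\varrho(g)$ for all $g\in G$, where the matrices $\varrho(g)$ have entries in~$C$.

By descending induction on $s=t,t-1,\dots,r+1$, we construct rows $u_s$ with entries in
$M_s$, not all in $M_{s-1}$, such that
\begin{equation}\label{eq:rows}
gu_s\equiv u_s\varrho(g)\pmod{M_r}\qquad\text{for all }g\in G.
\end{equation}
Given $u_s$ with $s>r+1$, use \eqref{eq:divide} to write $u_s=e+\delta u_{s-1}$, where
$e$ has entries in $M_0$ and $u_{s-1}$ has entries in $M_{s-1}$. The latter are not all
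in $M_{s-2}$, since those of $u_s$ are not all in $M_{s-1}$. As $\varrho(g)$ is constant,
\[
\delta\bigl(gu_{s-1}-u_{s-1}\varrho(g)\bigr)
=\bigl(gu_s-u_s\varrho(g)\bigr)-\bigl(ge-e\varrho(g)\bigr)\equiv0\pmod{M_r}.
\]
Lemma~\ref{lem:lc}(1) now gives \eqref{eq:rows} for $u_{s-1}$.

By \eqref{eq:rows}, the entries of $u_s$ span a homomorphic image of $U$ in $M_s/M_r$.
This image is not contained in $M_{s-1}/M_r$; in particular, it is nonzero and hence
simple. So $\soc(M_s/M_r)$ is strictly larger than $\soc(M_{s-1}/M_r)$. Finally, for
$s<t$, we have $J_s=I_s$, and so $M_s=\fg_s^*$ by \eqref{eq:dual}.
\end{proof}

\subsection{Computation of the group}\label{sec:end}

Theorem~\ref{thm:hr} provides $G_s$ only up to conjugacy in $\GL_{n(s+1)}(\kk)$. The
following routine search removes this ambiguity.

\begin{lemma}\label{lem:compute}
Given $A$ and $s$, one can compute equations for $G_s$.
\end{lemma}

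\begin{proof}
Compute a conjugate $\Gamma$ of $G_s$ by Theorem~\ref{thm:hr}. Let $\Phi=\nabla_s(Y)$, let
$X$ be a matrix of indeterminates of the same size, and extend $\partial$ to $\cO[X]$ by
$\partial X=\nabla_s(A)X$. Enumerate the finite sets $S\subset\cO[X]$ until the ideal
$(S)$ is $\partial$-stable and the set
\[
T=\{\gamma\in\GL_{n(s+1)}(\kk)\mid p(0,\gamma)=0\text{ for all }p(x,X)\in S\}
\]
is conjugate to $\Gamma$. These conditions are decidable by Gr\"obner bases and by
quantifier elimination for algebraically closed fields, respectively.

If $(S)$ is $\partial$-stable, Taylor's formula at $x=0$ shows that $\gamma\in T$ if and
only if $p(x,\Phi\gamma)=0$ for all $p\in S$. When the search stops, $1\in T$, so $S$
consists of relations of $\Phi$. The Galois group preserves relations, so
$G_s\subset T$. These two algebraic groups are conjugate, hence equal. The search does
stop: if $S$ generates the ideal of all relations of $\Phi$ over $\cO$, then $(S)$ is
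$\partial$-stable, and $T$ consists of the $\gamma$ for which $\Phi\gamma$ satisfies all
relations of $\Phi$. This is the Galois group $G_s$ \cite[\S1.4]{vdPS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $I\ne\cD I_r$ for some $r$. Let $t$ be the least order of an element of
$I\setminus\cD I_r$, and put $c=n(r+1)$. If $t\ge n^2$, then
Propositions~\ref{prop:upper} and~\ref{prop:lower}, together with $m\ge3$, give
\[
t\le r+1+m+\dots+m^c\le m^{c+1}.
\]
If $t<n^2$, then $t\le m^{c+1}$ as well. Taking $r=b_i$ and applying
Lemma~\ref{lem:lc}(2), we see that
\[
I\ne\cD I_{b_i}\quad\Longrightarrow\quad\lc_{b_i}(I)\subsetneq\lc_{b_{i+1}}(I).
\]
If $I\ne\cD I_b$, this holds for $i=0,\dots,n^2$ and produces a chain of $n^2+1$ strict
inclusions in the $n^2$-dimensional space $F_0$, which is impossible. So
$I=\cD I_b$, and \eqref{eq:main} follows from Lemma~\ref{lem:linear}.

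The algorithm computes $b$, finds polynomial equations for $G_b$ by
Lemma~\ref{lem:compute}, and substitutes $\nabla_b(Z)$ into them. By \eqref{eq:main},
the resulting differential polynomials in $Z$ define $G$.
\end{proof}

\begin{remark}
The bound $b$ is very large, but it can be replaced by a stopping test. Compute
$G_0,G_1,\dots$ until there are $r<s$ with
\[
s\ge n^2,\qquad\lc_r(I)=\lc_s(I),\qquad\nu(r,s)=\nu(r,s-1);
\]
these data depend only on $G_s$. Then $I=\cD I_r$, since otherwise
Lemma~\ref{lem:lc}(2) would give $t>s$, contradicting Proposition~\ref{prop:lower}.
Hence $G=\nabla_r^{-1}(G_r)$. Such a pair exists because the chain $\lc_s(I)$
stabilizes and $\nu(r,s)$ is non-decreasing and bounded in $s$. We make no claim of
efficiency. For $n=3$, the case analysis of \cite{MO} also describes the shapes that
$G$ can have, which the present argument does not.
\end{remark}

\end{document}
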